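\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Dimension of Khatri-Rao Oblivious Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sketching dimension $m$ that a Khatri-Rao product $A_1\odot\cdots\odot A_d$ needs in order to embed a $k$-dimensional subspace with error $1\pm\eps$ and failure probability $\delta$. For fixed $d$ and factors with independent, isotropic, sub-Gaussian columns, Beretta and Musco \cite{BM} recently proved that $m=O(\eps^{-2}k\log^{d+1}(k/(\eps\delta)))$ is enough. We show that the correct bound is
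\[
m=\Theta\left(\frac{k+\log(1/\delta)}{\eps^2}+\frac{k+\log(1/\delta)}{\eps}\cdot\log^{d-1}(k/\delta)\right).
\]
The upper bound saves two logarithmic factors at constant $\eps$, and its $1/\eps^2$ term is that of an unstructured Gaussian sketch. The lower bound holds, once the factors have sufficiently many rows, for \emph{every} joint distribution of real factors $A_1,\dots,A_d$. Thus the remaining $d-1$ logarithms cannot be avoided by changing the entries, reweighting the columns, or making them dependent. For growing $d$, our two bounds agree up to a factor $2^{O(d)}$.
\end{abstract}

\section{Introduction}

Many randomized algorithms for regression, low-rank approximation and eigenvalue problems begin by replacing a tall matrix $X\in\R^{N\times p}$ with a sketch $\Psi^\top X$, where $\Psi\in\R^{N\times m}$ is random and $m\ll N$ \cite{Woodruff}. If the columns of $X$ are implicitly represented tensors, then $N=n_1\cdots n_d$ can be too large for a dense $\Psi$ even to be stored. A standard remedy is to build $\Psi$ from small factors.

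\begin{definition}[Khatri-Rao product]
For $i\in[d]$, let $A_i\in\R^{n_i\times m}$ have columns $a_{i1},\dots,a_{im}$, and put $N=n_1\cdots n_d$. The matrix $A_1\odot\cdots\odot A_d\in\R^{N\times m}$ has $j$-th column $a_{1j}\otimes\cdots\otimes a_{dj}$.
\end{definition}

Sketching $x_1\otimes\cdots\otimes x_d$ with such a matrix takes only $O(m(n_1+\dots+n_d))$ operations. This has made Khatri-Rao sketches useful for polynomial kernels \cite{Ahle}, eigensolvers \cite{BGKL}, and low-rank approximation of matrices and tensors \cite{CEMT,SVB}. We ask how much this structure costs in the sketching dimension $m$.

\subsection{Known Embedding Bounds for Khatri-Rao Sketches}

The guarantee that we study is the following.

\begin{definition}[Oblivious subspace embedding]
A matrix $\Psi\in\R^{N\times m}$ \emph{embeds} a subspace $V\subseteq\R^N$ with error $\eps$ if $(1-\eps)\norm{x}_2\le\norm{\Psi^\top x}_2\le(1+\eps)\norm{x}_2$ for all $x\in V$. A random $\Psi$ is an \emph{$(\eps,\delta,k)$-oblivious subspace embedding} (OSE) if it embeds each fixed $k$-dimensional subspace with error $\eps$, with probability at least $1-\delta$.
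\end{definition}

All logarithms are natural, and we write $L=\log(1/\delta)$. An unstructured Gaussian matrix is an OSE with $m=O((k+L)/\eps^2)$, and Nelson and Nguyen \cite{NN} proved that this is optimal. For Khatri-Rao products of $d$ sub-Gaussian factors, with $d$ fixed, the Johnson-Lindenstrauss bound of Ahle et al.\ \cite{Ahle} and a net argument give
\begin{equation}\label{eq:net}
m=O\left(\frac{k+L}{\eps^2}+\frac{(k+L)^d}{\eps}\right).
\end{equation}
For two Gaussian factors, Bujanovi\'c, Grubi\v{s}i\'c, Kressner and Lam \cite{BGKL} lowered the dependence on $k$ from $k^2$ to $k^{3/2}$. Beretta and Musco \cite{BM} then used truncation and the matrix Chernoff inequality to obtain, for every $d$,
\begin{equation}\label{eq:BM}
m=2^{O(d)}\cdot\frac{k}{\eps^2}\cdot\log^{d+1}\left(\frac{k}{\eps\delta}\right).
\end{equation}
This is the best dependence on $k$ that we are aware of; see also the survey \cite[Section 15.2.2]{EKN}. For the weaker subspace injection property, Cama\~no, Epperly, Meyer and Tropp \cite{CEMT} showed that $m=2^{O(d)}k$ is enough.

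Less is known about lower bounds. For $k=1$ and standard factors with independent entries, the term $L^d/\eps$ and an exponential dependence on $d$ are both necessary \cite{AK,Ahle}. Meyer, Swartworth and Woodruff \cite{MSW} prove lower bounds exponential in $d$ for more general Kronecker-structured queries, under a conditioning assumption. These results leave open whether any of the $\log k$ factors in \eqref{eq:BM} is needed.

\subsection{Our Results}

We show that exactly $d-1$ of these factors are needed, and that they multiply $1/\eps$ rather than $1/\eps^2$. To keep track of $d$, define
\[
\Lambda(x)=1+\frac{\log x}{d}\qquad(x\ge1).
\]
A random vector $a$ is \emph{isotropic} if $\E[aa^\top]=I$. For $K\ge1$, it is \emph{$K$-sub-Gaussian} if $\norm{\ip{a}{x}}_{L_p}\le K\sqrt p\,\norm{x}_2$ for all $x$ and all $p\ge2$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$, $\eps,\delta\in(0,1)$, $L=\log(1/\delta)$ and $k\le N=n_1\cdots n_d$. Suppose that the $dm$ columns of the matrices $A_i\in\R^{n_i\times m}$ are independent, isotropic and $K$-sub-Gaussian. Then $\Psi=\frac1{\sqrt m}A_1\odot\cdots\odot A_d$ is an $(\eps,\delta,k)$-OSE whenever
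\begin{equation}\label{eq:main}
m\ge2^{O(d)}\left(\frac{k+L}{\eps^2}+\frac{k+L}{\eps}\,\Lambda(k/\delta)^{d-1}\right).
\end{equation}
More precisely, if every column $a$ of every factor satisfies $\E\ip{a}{x}^4\le\kappa\norm{x}_2^4$ for all $x$, it is enough that
\begin{equation}\label{eq:refined}
m\ge C\kappa^d\,\frac{k+L}{\eps^2}+2^{O(d)}\,\frac{k+L}{\eps}\left(\Lambda(k/\delta)^{d-1}+\Lambda(1/\eps)^d\right).
\end{equation}
Here $C$ is an absolute constant, and the constants in $O(d)$ depend only on $K$.
\end{theorem}

The assumptions on the factors are those of \cite{BM}, and for Gaussian or Rademacher factors one can take $\kappa=3$. For fixed $d$ and $\delta$, the theorem replaces \eqref{eq:BM} by
\[
m=O\left(\frac{k}{\eps^2}+\frac{k\log^{d-1}k}{\eps}\right).
\]
For example, at $d=2$ and constant $\eps$, the dimension drops from $k\log^3k$ to $k\log k$. When $\eps\le\Lambda(k/\delta)^{1-d}$, a Khatri-Rao sketch of fixed order matches an unstructured one up to a constant factor.

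Our second theorem shows that no sketch whose columns are tensor products can do better.

\begin{theorem}[Lower Bound]\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds. Let $d\ge2$, $k\ge1$, $\eps,\delta\in(0,c]$, $L=\log(1/\delta)$, and $n_i\ge C(k+L)/\eps^2$ for all $i$. Let $B_i\in\R^{n_i\times m}$, $i\in[d]$, be random matrices with an arbitrary joint distribution. If $\Psi=B_1\odot\cdots\odot B_d$ is an $(\eps,\delta,k)$-OSE, then
\[
m\ge c\,\frac{k+L}{\eps^2}+c^d\,\frac{k+L}{\eps}\,\Lambda(k/\delta)^{d-1}.
\]
\end{theorem}

The first term is the bound of \cite{NN}; our contribution is the second. No independence, isotropy or tail assumption is made, so the theorem also covers Kronecker products of sketches and real versions of the Kronecker fast Johnson-Lindenstrauss transform \cite{JKW}. It follows that, among bounds that do not involve $n_1,\dots,n_d$, \eqref{eq:main} is optimal in $k$, $\eps$ and $\delta$ simultaneously, up to a factor $2^{O(d)}$. We do not determine the base of this exponential.

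\smallskip
\noindent\textbf{Proof Overview.}
Let $U\in\R^{N\times k}$ have orthonormal columns, and let $z_1,\dots,z_m$ be the columns of $Z=\sqrt m\,U^\top\Psi$. For Theorem~\ref{thm:main} we must show that $\frac1mZZ^\top$ is close to $I$. Take $s\approx k+L$. There are three steps.
\begin{enumerate}
\item \textbf{Single columns.} For moderate $\delta$, we bound $\max_j\norm{z_j}_2^2$ by about $k\log^{d-1}(m/\delta)$. The corresponding bound in \cite{BM} has exponent $d$. We gain a logarithm by treating the coordinates of $z_j$ in blocks.
\item \textbf{Small sets of columns.} Any $s$ columns of $Z$ form a matrix whose norm is at most twice the largest column norm, plus an additive term that we can afford.
\item \textbf{All columns.} In a fixed direction $x$, fewer than $s$ of the numbers $\ip{z_j}{x}^2$ are large, except with probability $e^{-6s}$. Step 2 controls the large ones, and the scalar Bernstein inequality controls the rest. A union bound over a net then replaces the matrix Chernoff inequality. This saves the second logarithm and keeps the column norms out of the $1/\eps^2$ term.
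\end{enumerate}
Steps 2 and 3 follow a method from covariance estimation. It goes back to Bourgain \cite{Bourgain} and to Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, and was extended to heavy tails by Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT} and by Tikhomirov \cite{Tikhomirov}, among others. For fixed $d$ and $\delta$ not too small, \eqref{eq:main} can also be deduced by combining Step 1 with the results of the last two papers. We give a direct proof that covers every $\delta$ and has constants $2^{O(d)}$.

For Theorem~\ref{thm:lower}, we fix the sketch and test it on $g_1\otimes\cdots\otimes g_{d-1}\otimes W$, where the $g_i$ are Gaussian vectors and $W$ is a random subspace. The embedding fails with noticeable probability if one column carries much more than an $\eps/(k+L)$ share of the total weight. We therefore look for a column that is unusually well aligned with all of $g_1,\dots,g_{d-1}$, gaining a factor of order $\Lambda(k/\delta)$ from each. Since the columns are arbitrary, we cannot use independence to find it. Instead, we show that the OSE property forces the columns to be spread out in every mode, and then select the column one mode at a time by a second moment argument.

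\section{Proof of the Main Theorem}\label{sec:upper}

Fix $U\in\R^{N\times k}$ with orthonormal columns. Let $\phi_1,\dots,\phi_m$ be the columns of $A_1\odot\cdots\odot A_d$, and set $z_j=U^\top\phi_j$ and $Z=[z_1,\dots,z_m]$. For $J\subseteq[m]$, let $Z_J$ consist of the columns indexed by $J$. Let $s$ be the power of two with $k+L\le s<2(k+L)$. The hypothesis on $m$ allows us to assume $m\ge s$. Define
\[
R=\max_{j\in[m]}\norm{z_j}_2,\qquad M=\max_{|J|\le s}\norm{Z_J}_{\op}.
\]
After some preliminaries, we bound $R$ in Section~\ref{sec:column} and $M$ in Section~\ref{sec:sparse}. Section~\ref{sec:finish} completes the proof.

We will repeatedly use the following elementary inequalities, valid for $x,y,a\ge1$:
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda(xy)\le\Lambda(x)\Lambda(y),\qquad \Lambda(xy)\le2\max\{\Lambda(x),\Lambda(y)\},\\
\Lambda(x^a)\le a\Lambda(x),\qquad \Lambda(x)^d\le x,\qquad \Lambda(x)^d\le2^d\sqrt x.
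\end{gathered}
\end{equation}
The last one follows from the two before it. We also need the usual facts about nets.

\begin{imported}[{\cite[Sections 4.2 and 4.4]{Vershynin}}]\label{imp:net}
For $\eta\in(0,1)$, the unit sphere of $\R^n$ has an $\eta$-net $\mathcal N$ of size at most $(1+2/\eta)^n$. Every matrix $B$ with $n$ columns satisfies $\norm{B}_{\op}\le(1-\eta)^{-1}\max_{w\in\mathcal N}\norm{Bw}_2$. If $B$ is symmetric and $\eta<1/2$, then $\norm{B}_{\op}\le(1-2\eta)^{-1}\max_{w\in\mathcal N}|w^\top Bw|$.
\end{imported}

\subsection{One-dimensional marginals of the columns}

The vectors $z_j$ are independent. They are also isotropic, because $\E[\phi_j\phi_j^\top]$ is a Kronecker product of identity matrices. The next lemma is the chaos moment bound used in \cite{BM}; see also \cite{Ahle}. We recall its proof.

\begin{lemma}\label{lem:moment}
Let $p\ge2$, and let $a_1,\dots,a_d$ be independent random vectors with $\norm{\ip{a_i}{x}}_{L_p}\le\beta\norm{x}_2$ for all $i$ and $x$. Then $\norm{\ip{a_1\otimes\cdots\otimes a_d}{v}}_{L_p}\le\beta^d\norm{v}_2$ for all $v$.
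\end{lemma}

\begin{proof}
The case $d=1$ is the hypothesis. For $d>1$, write $v=\sum_tv_t\otimes e_t$ and $W_t=\ip{a_1\otimes\cdots\otimes a_{d-1}}{v_t}$. The quantity of interest is $\ip{a_d}{W}$, with $W$ independent of $a_d$. Conditioning on $W$, and then using Minkowski's inequality and induction,
\[
\norm{\ip{a_d}{W}}_{L_p}^2\le\beta^2\Big\lVert\sum_tW_t^2\Big\rVert_{L_{p/2}}\le\beta^2\sum_t\norm{W_t}_{L_p}^2\le\beta^{2d}\norm{v}_2^2.\qedhere
\]
\end{proof}

Consequently, for every unit vector $x\in\R^k$ and every $p\ge2$,
\begin{equation}\label{eq:moments}
\norm{\ip{z_j}{x}}_{L_p}^2\le(K^2p)^d,\qquad \E\ip{z_j}{x}^4\le\kappa^d.
\end{equation}
Put $h(y)=(2eK^2\Lambda(y))^{d/2}$. Markov's inequality with $p=2\Lambda(y)$ gives
\begin{equation}\label{eq:tail}
\Pr\big[\,|\ip{z_j}{v}|>h(y)\norm{v}_2\,\big]\le e^{-d\Lambda(y)}\le 1/y\qquad(v\in\R^k,\ y\ge1).
\end{equation}
The rest of Section~\ref{sec:upper} uses only independence, isotropy and \eqref{eq:moments}.

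\subsection{A sharper tail bound for $\norm{z_j}_2^2$}\label{sec:column}

The following estimate is a Euclidean instance of the comparison between strong and weak moments of a random vector; see Lata{\l}a and Nayar \cite{LN} for general norms.

\begin{proposition}\label{prop:column}
With probability at least $1-\delta/7$,
\[
R^2\le2^{O(d)}\,s\left(\Lambda(k/\delta)^{d-1}+\Lambda(m/s)^d\right).
\]
\end{proposition}

\begin{proof}
Let $q=\Lambda(m/\delta)\ge1$. Split the $k$ coordinates into at most $k/q+1$ blocks, each of size at most $\lceil q\rceil\le2q$. Let $y$ be the restriction of $z_j$ to one block, and take a $1/2$-net $\mathcal N$ of the unit sphere of that block with $|\mathcal N|\le25^q$. Since $\norm{y}_2\le2\max_{w\in\mathcal N}|\ip{y}{w}|$, \eqref{eq:moments} gives
\[
\E\norm{y}_2^{2q}\le4^q\cdot25^q\cdot(2K^2q)^{dq}.
\]
Summing over the blocks with Minkowski's inequality,
\[
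\big\lVert\,\norm{z_j}_2^2\,\big\rVert_{L_q}\le100\,(2K^2)^d\,(k+q)\,q^{d-1}.
\]
By Markov's inequality, $\norm{z_j}_2^2$ exceeds $e^d$ times this bound with probability at most $e^{-dq}=e^{-d}\delta/m\le\delta/(7m)$. Thus $R^2\le2^{O(d)}(k+q)q^{d-1}$ with probability at least $1-\delta/7$.

By \eqref{eq:Lambda}, either $q\le2\Lambda(m/s)$ or $q\le2\Lambda(s/\delta)$. In the first case, $(k+q)q^{d-1}\le2kq^d\le2^{d+1}s\Lambda(m/s)^d$. In the second case, $q\le2(1+\log s+L)\le4s$. Moreover $s\le2k(1+L)\le2k/\delta$, so $q\le2\Lambda(2(k/\delta)^2)\le8\Lambda(k/\delta)$. Hence $(k+q)q^{d-1}\le5s\,(8\Lambda(k/\delta))^{d-1}$.
\end{proof}

\subsection{Every set of $s$ columns has small norm}\label{sec:sparse}

The next proposition is a variant of the submatrix estimate of \cite[Section 2]{GLPT}. As in that paper and in \cite{Tikhomirov}, the proof decouples the columns and then repeatedly shrinks the supports. What matters for us is that $\delta$ enters only through the additive term $(L/d)^d$.

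\begin{proposition}\label{prop:sparse}
With probability at least $1-4\delta/7$,
\[
M^2\le4R^2+2^{O(d)}\left(s\Lambda(m/s)^d+(L/d)^d\right).
\]
\end{proposition}

We first treat the interaction between two disjoint groups of columns. For $S\subseteq[m]$ and integers $a,b\ge0$, let
\[
F_S(a,b)=\max\left\{\norm{Z_I^\top Z_J}_{\op}:\ I\subseteq S,\ J\subseteq S^c,\ |I|\le a,\ |J|\le b\right\},
\]
where an empty matrix has norm zero.

\begin{lemma}\label{lem:cross}
There is a deterministic $T\ge0$ with $T^2\le2^{O(d)}(s\Lambda(m/s)^d+(L/d)^d)$ such that, for every fixed $S\subseteq[m]$,
\[
\Pr\big[F_S(s,s)>TM\big]\le\delta/7.
\]
\end{lemma}

\begin{proof}
Let $r$ range over $\{1,2,4,\dots,s\}$, and set
\[
\eta_r=\frac{r}{8m},\qquad y_r=\Big(\frac{12m}{r}\Big)^6\delta^{-2/r},\qquad T=4\sum_r\sqrt r\,h(y_r).
\]

\emph{A good event.} Consider a nonempty set $J$ of size at most $r$ that lies on one side of the partition $(S,S^c)$. Fix an $\eta_r$-net $\mathcal N_{J,r}$ of the unit sphere of $\R^J$, of size at most $(24m/r)^r$. Given $w\in\mathcal N_{J,r}$, call an index $i$ on the other side \emph{exceptional} if
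\[
|\ip{z_i}{Z_Jw}|>h(y_r)\norm{Z_Jw}_2.
\]
Conditionally on $Z_J$, these events are independent, and each has probability at most $1/y_r$ by \eqref{eq:tail}. Let $t=\lfloor r/2\rfloor+1$, so that $r/2\le t\le r$. The probability of having at least $t$ exceptional indices is at most $\binom mt y_r^{-t}\le(em/r)^ry_r^{-r/2}$. There are at most $(em/r)^r$ choices of $J$, so a union bound over $J$ and $w$ gives probability at most
\[
\Big(\frac{em}{r}\Big)^{2r}\Big(\frac{24m}{r}\Big)^r\Big(\frac{12m}{r}\Big)^{-3r}\delta\le8^{-r}\delta.
\]
Summing over $r$, with probability at least $1-\delta/7$ every triple $(r,J,w)$ has at most $\lfloor r/2\rfloor$ exceptional indices. Assume that this event holds.

\emph{Halving the supports.} Let $I\subseteq S$ and $J\subseteq S^c$ be nonempty, with $|I|\le r$ and $|J|\le b\le r$. For $w\in\mathcal N_{J,r}$, split $I$ into its exceptional and non-exceptional indices. Since $\norm{Z_Jw}_2\le M$,
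\[
\norm{Z_I^\top Z_Jw}_2\le F_S(\lfloor r/2\rfloor,b)+\sqrt r\,h(y_r)M.
\]
By Imported Theorem~\ref{imp:net}, $F_S(r,b)$ is at most $(1-\eta_r)^{-1}$ times the right-hand side. The same argument applies with the two sides exchanged. Using it once on each side,
\[
F_S(r,r)\le(1-\eta_r)^{-2}\Big(F_S(\lfloor r/2\rfloor,\lfloor r/2\rfloor)+2\sqrt r\,h(y_r)M\Big).
\]
We have $\sum_r\eta_r\le1/4$, so $\prod_r(1-\eta_r)^{-2}\le16/9<2$. Iterating down to $F_S(0,0)=0$ gives $F_S(s,s)\le TM$.

\emph{The size of $T$.} By \eqref{eq:Lambda},
\[
h(y_r)\le2^{O(d)}\Big(\Lambda(m/r)^{d/2}+\Big(1+\frac{2L}{rd}\Big)^{d/2}\Big).
\]
For the first summand, use $\Lambda(m/r)\le\Lambda(m/s)\Lambda(s/r)$ and $\Lambda(s/r)^d\le2^d\sqrt{s/r}$. For the second, use $r^{(1-d)/2}\le r^{-1/2}$, which holds because $d\ge2$. We obtain
\[
\sqrt r\,h(y_r)\le2^{O(d)}\Big((r/s)^{1/4}\sqrt s\,\Lambda(m/s)^{d/2}+\sqrt r+r^{-1/2}(L/d)^{d/2}\Big).
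\]
Summing the three geometric series yields $T\le2^{O(d)}(\sqrt s\,\Lambda(m/s)^{d/2}+(L/d)^{d/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Call $S$ \emph{bad} if $F_S(s,s)>TM$. By Lemma~\ref{lem:cross} and Markov's inequality, with probability at least $1-4\delta/7$ at most a quarter of the subsets of $[m]$ are bad. Fix such a $Z$, and let $S$ be a uniformly random subset of $[m]$. Since $F_S(s,s)\le M^2$ always holds, $\E_SF_S(s,s)\le TM+M^2/4$.

Let $w\in\R^m$ be a unit vector with at most $s$ nonzero entries, and let $w_S$ be its restriction to $S$. An ordered pair of distinct indices lies in $S\times S^c$ with probability $1/4$, and $\norm{w_S}_2\norm{w_{S^c}}_2\le1/2$. Therefore
\[
\norm{Zw}_2^2=\sum_jw_j^2\norm{z_j}_2^2+4\,\E_S\ip{Z_Sw_S}{Z_{S^c}w_{S^c}}\le R^2+2\,\E_SF_S(s,s).
\]
Maximizing over $w$ gives $M^2\le R^2+2TM+M^2/2$. As $2TM\le M^2/4+4T^2$, we conclude that $M^2\le4R^2+16T^2$.
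\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

We now pass from $s$ columns to all $m$ columns, using a scalar concentration inequality.

\begin{imported}[{Bernstein's inequality \cite[Theorem 2.8.4]{Vershynin}}]\label{imp:bernstein}
Let $X_1,\dots,X_m$ be independent, with values in $[0,\tau]$ and $\sum_j\E X_j^2\le v$. For every $t>0$,
\[
\Pr\Big[\Big|\sum_j(X_j-\E X_j)\Big|>\sqrt{2vt}+\tfrac23\tau t\Big]\le2e^{-t}.
\]
\end{imported}

\begin{lemma}\label{lem:bulk}
With probability at least $1-\delta/7$,
\[
\norm{ZZ^\top-mI}_{\op}\le9\sqrt{\kappa^dms}+2M^2+2^{O(d)}s\Lambda(m/s)^d.
\]
\end{lemma}

\begin{proof}
Set $\tau=h(e^7m/s)^2\le2^{O(d)}\Lambda(m/s)^d$. Fix a unit vector $x\in\R^k$, and write $\xi_j=\ip{z_j}{x}^2$ and $X_j=\min\{\xi_j,\tau\}$. By isotropy,
\[
x^\top(ZZ^\top-mI)x=\sum_j(X_j-\E X_j)+\sum_j(\xi_j-X_j)-\sum_j\E[\xi_j-X_j].
\]
By \eqref{eq:moments} and Bernstein's inequality, the first sum is at most $\sqrt{12\kappa^dms}+4\tau s$ in absolute value, except with probability $2e^{-6s}$.

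For the second sum, let $J=\{j:\xi_j>\tau\}$. By \eqref{eq:tail}, $\Pr[j\in J]\le s/(e^7m)$, so
\[
\Pr[|J|\ge s]\le\binom ms\Big(\frac{s}{e^7m}\Big)^s\le e^{-6s}.
\]
If $|J|<s$, the second sum lies between $0$ and $\norm{Z_J^\top x}_2^2\le M^2$.

By Cauchy-Schwarz, the third sum lies between $0$ and $\sum_j(\E\xi_j^2\cdot\Pr[j\in J])^{1/2}\le\sqrt{\kappa^dms}$.

Apply these bounds to every $x$ in a $1/4$-net of size at most $9^k$. The total failure probability is at most $3\cdot9^ke^{-6s}\le\delta/7$. Otherwise, Imported Theorem~\ref{imp:net} gives
\[
\norm{ZZ^\top-mI}_{\op}\le2(\sqrt{12}+1)\sqrt{\kappa^dms}+2M^2+8\tau s.\qedhere
\]
\end{proof}

Combine Propositions~\ref{prop:column} and~\ref{prop:sparse} with Lemma~\ref{lem:bulk}, noting that $(L/d)^d\le s\Lambda(k/\delta)^{d-1}$. For some $A=2^{O(d)}$ with $A\ge1$, with probability at least $1-\delta$,
\begin{equation}\label{eq:deviation}
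\norm{U^\top\Psi\Psi^\top U-I}_{\op}\le9\sqrt{\frac{\kappa^ds}{m}}+\frac{As}{m}\Lambda(k/\delta)^{d-1}+\frac{As}{m}\Lambda(m/s)^d.
\end{equation}
The first two terms are each at most $\eps/3$ if $m\ge729\kappa^ds/\eps^2$ and $m\ge3As\Lambda(k/\delta)^{d-1}/\eps$. For the third, write $m/s=y\Lambda(1/\eps)^d/\eps$ and suppose that $y\ge(3\cdot4^dA)^2$. By \eqref{eq:Lambda}, $m/s\le y/\eps^2$, and so $\Lambda(m/s)\le2\Lambda(y)\Lambda(1/\eps)$. The third term is then at most
\[
\eps A\,\frac{2^d\Lambda(y)^d}{y}\le\frac{4^dA\eps}{\sqrt y}\le\frac\eps3.
\]
Since $s<2(k+L)$, all three conditions on $m$ follow from \eqref{eq:refined}. Under them, the squared singular values of $\Psi^\top U$ lie in $[1-\eps,1+\eps]$, so $\Psi$ embeds the column span of $U$ with error $\eps$.

Finally, we may always take $\kappa=16K^4$, and $\Lambda(1/\eps)^d\le1/\eps$. Thus \eqref{eq:main}, with a suitable constant, implies \eqref{eq:refined}. This proves Theorem~\ref{thm:main}.\qed

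\section{Proof of the Lower Bound}\label{sec:lower}

In this section $\Psi$ satisfies the hypotheses of Theorem~\ref{thm:lower}, and all implicit constants are absolute. We use two known results.

\begin{imported}[Nelson and Nguyen \cite{NN}]\label{imp:NN}
For $\eps,\delta\in(0,1/3)$, every $(\eps,\delta,k)$-OSE $\Psi\in\R^{N\times m}$ has $m=\Omega(\min\{N,(k+L)/\eps^2\})$.
\end{imported}

\begin{imported}[{\cite[Theorem 4.6.1]{Vershynin}}]\label{imp:gauss}
There is an absolute constant $C'$ such that, for $\eps\in(0,1)$, $t\ge0$ and $n\ge C'(r+t)/\eps^2$, a standard Gaussian matrix $G\in\R^{n\times r}$ satisfies $\norm{\frac1nG^\top G-I}_{\op}\le\eps$ with probability at least $1-e^{-t}$.
\end{imported}

Imported Theorem~\ref{imp:NN} supplies the first term of Theorem~\ref{thm:lower}. It therefore suffices to prove
\begin{equation}\label{eq:goal}
m\ge2^{-O(d)}\,\frac{k+L}{\eps}\,\Lambda(k/\delta)^{d-1}.
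\end{equation}
Let $C_0\ge16$ be a large absolute constant, to be fixed in Section~\ref{sec:lowerfinish}. If $\log(k/\delta)<C_0d$, then $\Lambda(k/\delta)\le1+C_0$, and \eqref{eq:goal} also follows from Imported Theorem~\ref{imp:NN}. So we assume from now on that
\begin{equation}\label{eq:regime}
\log(k/\delta)\ge C_0d.
\end{equation}
Section~\ref{sec:spike} isolates the way in which the embedding fails. Section~\ref{sec:yao} turns this into a constraint on one realization of $\Psi$, and Section~\ref{sec:lowerfinish} deduces \eqref{eq:goal} from that constraint.

\subsection{One large eigenvalue prevents concentration}\label{sec:spike}

For a standard Gaussian variable $\gamma$ and $t\ge0$, the inequality $(\sqrt t+u)^2/2\le t+u^2$ gives
\begin{equation}\label{eq:gausstail}
\Pr[\gamma^2\ge t]\ge\frac{2e^{-t}}{\sqrt{2\pi}}\int_0^\infty e^{-u^2}\,du\ge\frac{e^{-t}}2.
\end{equation}

\begin{lemma}\label{lem:spike}
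Let $Q\in\R^{n\times n}$ be positive semidefinite, and let $G\in\R^{n\times r}$ be standard Gaussian. If $\eta>0$, $t\ge0$ and $\norm{Q}_{\op}\ge6\eta/(r+t)$, then
\[
\Pr\big[\norm{G^\top QG-I}_{\op}>\eta\big]\ge e^{-2t}/288.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\norm{Q}_{\op}$. Diagonalizing $Q$, write $G^\top QG=\lambda gg^\top+W$, where $g\in\R^r$ is standard Gaussian and independent of $W$. Let $g'$ be a copy of $g$, independent of $g$ and $W$. The vectors $u=(g+g')/\sqrt2$ and $v=(g-g')/\sqrt2$ are independent standard Gaussians, and
\[
\norm{gg^\top-g'g'^\top}_{\op}=\norm{uv^\top+vu^\top}_{\op}\ge\norm{u}_2\norm{v}_2.
\]
If both $\norm{u}_2^2$ and $\norm{v}_2^2$ exceed $(r+t)/3$, then $\lambda gg^\top+W$ and $\lambda g'g'^\top+W$ are more than $2\eta$ apart. In that case one of them is more than $\eta$ away from $I$. They have the same distribution, so
\[
2\Pr\big[\norm{G^\top QG-I}_{\op}>\eta\big]\ge\Pr\big[\norm{u}_2^2>(r+t)/3\big]^2.
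\]
Now $(r+t)/3\le\max\{r/2,t\}$. The Paley-Zygmund inequality gives $\Pr[\norm{u}_2^2>r/2]\ge1/12$, and \eqref{eq:gausstail} gives $\Pr[\norm{u}_2^2>t]\ge e^{-t}/2$. The right-hand side is therefore at least $(e^{-t}/12)^2$.
\end{proof}

\subsection{Reduction to a fixed sketching matrix}\label{sec:yao}

Write the $j$-th column of a realization of $\Psi$ as
\[
\sqrt{Np_j}\;b_{1j}\otimes\cdots\otimes b_{dj},
\]
with unit vectors $b_{ij}\in\R^{n_i}$ and a weight $p_j\ge0$. Put $\mu=\sum_jp_j$. Let $g_i\in\R^{n_i}$, $i\in[d]$, be independent standard Gaussian vectors. For each mode $\ell\in[d]$, define
\[
Q_\ell=\sum_{j=1}^mp_j\Big(\prod_{i\ne\ell}\ip{g_i}{b_{ij}}^2\Big)\,b_{\ell j}b_{\ell j}^\top.
\]
As in \cite{NN}, we fix the sketch by averaging over a random subspace. Our subspace tests several modes at once, so that a single realization satisfies all the resulting constraints.

\begin{lemma}\label{lem:yao}
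Let $D\subseteq[d]$ be nonempty, and let $r\ge1$ be an integer with $r|D|\le k$. Set $\lambda_*=192\cdot2^d\eps/(r+L)$. There is a realization of $\Psi$ for which $\mu\ge2^{-d-2}$ and
\[
\Pr_{g_1,\dots,g_d}\big[\norm{Q_\ell}_{\op}\ge\lambda_*\big]<\delta^{1/4}\qquad\text{for every }\ell\in D.
\]
\end{lemma}

\begin{proof}
Take standard Gaussian matrices $G_\ell\in\R^{n_\ell\times r}$, $\ell\in D$, with $\Psi$, the $g_i$ and the $G_\ell$ mutually independent. Let $V$ be the span of the vectors
\[
v_\ell(x)=g_1\otimes\cdots\otimes g_{\ell-1}\otimes G_\ell x\otimes g_{\ell+1}\otimes\cdots\otimes g_d\qquad(\ell\in D,\ x\in\R^r).
\]
Then $V$ is contained in a subspace of dimension $k$. By the OSE property and Fubini's theorem, some realization of $\Psi$ embeds $V$ with probability at least $1-\delta$ over the $g_i$ and $G_\ell$. Fix this realization.

Let $\mathcal E$ be the event that $|\norm{g_i}_2^2/n_i-1|\le\eps$ for all $i\in[d]$ and $\norm{G_\ell^\top G_\ell/n_\ell-I}_{\op}\le\eps$ for all $\ell\in D$. By \eqref{eq:regime}, $2d\le k+L$. Imported Theorem~\ref{imp:gauss} and the hypothesis on the $n_i$ thus give $\Pr[\mathcal E^c]\le2d\,e^{-2(k+L)}\le\delta$. On $\mathcal E$, the number $\rho_\ell=\prod_{i\ne\ell}(\norm{g_i}_2^2/n_i)$ lies in $[2^{-d},2^d]$. Also,
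\[
\norm{\Psi^\top v_\ell(x)}_2^2=N\,x^\top G_\ell^\top Q_\ell G_\ell x,\qquad \norm{v_\ell(x)}_2^2=N\rho_\ell\,\norm{G_\ell x}_2^2/n_\ell.
\]
We may assume $\eps\le1/8$, so that $|(1\pm\eps)^3-1|\le4\eps$. With probability at least $1-2\delta$, then, $\mathcal E$ holds and
\begin{equation}\label{eq:wishart}
\norm{G_\ell^\top(Q_\ell/\rho_\ell)G_\ell-I}_{\op}\le4\eps\qquad\text{for all }\ell\in D.
\end{equation}

Fix $\ell\in D$. The $(1,1)$ entry of $G_\ell^\top Q_\ell G_\ell$ is nonnegative and has mean $\E\operatorname{tr}Q_\ell=\mu$. By \eqref{eq:wishart}, it is at least $2^{-d-1}$ with probability at least $1/2$. Hence $\mu\ge2^{-d-2}$.

Suppose that $\norm{Q_\ell}_{\op}\ge\lambda_*$ with probability at least $\delta^{1/4}$. Then, with probability at least $\delta^{1/4}-\delta$ over the $g_i$,
\[
\norm{Q_\ell/\rho_\ell}_{\op}\ge\frac{192\eps}{r+L}\ge\frac{6\cdot4\eps}{r+L/8}.
\]
Condition on such $g_i$, and apply Lemma~\ref{lem:spike} to $G_\ell$ with $\eta=4\eps$ and $t=L/8$. It follows that \eqref{eq:wishart} fails with probability at least $(\delta^{1/4}-\delta)\delta^{1/4}/288$. This exceeds $2\delta$ when $\delta$ is below a small absolute constant, a contradiction.
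\end{proof}

The bound on $Q_\ell$ will tell us that the columns are spread out in mode $\ell$. We measure this by
\[
\sigma_\ell=\Big\lVert\sum_jp_jb_{\ell j}b_{\ell j}^\top\Big\rVert_{\op}.
\]

\begin{lemma}\label{lem:spread}
The realization given by Lemma~\ref{lem:yao} satisfies $\sigma_\ell\le16^d\lambda_*$ for every $\ell\in D$.
\end{lemma}

\begin{proof}
Let $y$ be a unit top eigenvector of $\sum_jp_jb_{\ell j}b_{\ell j}^\top$. The numbers $w_j=p_j\ip{b_{\ell j}}{y}^2/\sigma_\ell$ sum to one, and
\[
Y:=\frac{y^\top Q_\ell y}{\sigma_\ell}=\sum_jw_j\prod_{i\ne\ell}\ip{g_i}{b_{ij}}^2.
\]
Each product consists of $d-1$ independent copies of $\gamma^2$. The density of $|\gamma|$ is at most $1$, so $\E|\gamma|^{-1/2}\le1+\int_0^1(u^{-1/2}-1)\,du=2$. By convexity of $u\mapsto u^{-1/4}$, we get $\E Y^{-1/4}\le2^{d-1}$, and Markov's inequality gives $\Pr[Y\le16^{-d}]\le1/2$. Thus $\norm{Q_\ell}_{\op}\ge16^{-d}\sigma_\ell$ with probability at least $1/2\ge\delta^{1/4}$. By Lemma~\ref{lem:yao}, $16^{-d}\sigma_\ell<\lambda_*$.
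\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lowerfinish}

For $J\subseteq[m]$, write $p(J)=\sum_{j\in J}p_j$. Our last lemma says that, if the columns are spread out in mode $i$, those well aligned with $g_i$ carry at least half their expected weight.

\begin{lemma}\label{lem:select}
Fix a realization of $\Psi$, a mode $i$, a set $J$ with $p(J)>0$, and $\tau\ge0$. Let $q=\Pr[\gamma^2\ge\tau]$ and $J'=\{j\in J:\ip{g_i}{b_{ij}}^2\ge\tau\}$. Then
\[
\Pr\Big[p(J')<\frac q2\,p(J)\Big]\le\frac{4\sigma_i}{q\,p(J)}.
\]
\end{lemma}

\begin{proof}
Let $f(u)=\mathbf 1\{u^2\ge\tau\}$, and let $f_0,f_1,\dots$ be its coefficients in the orthonormal Hermite basis. Since $f$ is even, $f_1=0$. For jointly Gaussian standard variables $\gamma,\gamma'$ with correlation $\theta$, we therefore have
\[
\operatorname{Cov}(f(\gamma),f(\gamma'))=\sum_{t\ge2}f_t^2\theta^t\le\theta^2\operatorname{Var}f(\gamma)\le q\theta^2.
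\]
It follows that
\[
\operatorname{Var}p(J')\le q\sum_{j\in J}p_j\sum_{j'\in J}p_{j'}\ip{b_{ij}}{b_{ij'}}^2\le q\,\sigma_i\,p(J).
\]
Since $\E\,p(J')=q\,p(J)$, Chebyshev's inequality completes the proof.
\end{proof}

We now prove \eqref{eq:goal}. In both cases below we use the bound
\begin{equation}\label{eq:onecolumn}
\norm{Q_d}_{\op}\ge\max_j\ p_j\prod_{i<d}\ip{g_i}{b_{ij}}^2,
\end{equation}
which holds because every summand of $Q_d$ is positive semidefinite.

\paragraph{The case $L\ge\log k$.}
By \eqref{eq:regime}, $L\ge8d$. Apply Lemma~\ref{lem:yao} with $D=\{d\}$ and $r=k$. Choose $j$ with $p_j\ge\mu/m$, and put $\tau=L/(8d)$. By \eqref{eq:gausstail}, the probability that $\ip{g_i}{b_{ij}}^2\ge\tau$ for all $i<d$ is at least $2^{-d}e^{-L/8}\ge\delta^{1/4}$. On this event, \eqref{eq:onecolumn} gives $\norm{Q_d}_{\op}\ge\mu\tau^{d-1}/m$. Lemma~\ref{lem:yao} then forces
\[
m>\frac{\mu\tau^{d-1}}{\lambda_*}\ge2^{-O(d)}\,\frac{k+L}{\eps}\,\tau^{d-1}.
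\]
Since $\Lambda(k/\delta)\le1+2L/d\le24\tau$, this proves \eqref{eq:goal}.

\paragraph{The case $L<\log k$.}
By \eqref{eq:regime}, $\log k\ge C_0d/2$. Apply Lemma~\ref{lem:yao} with $D=[d]$ and $r=\lfloor k/d\rfloor\ge k/(2d)$. Then $\lambda_*\le2^{O(d)}\eps/k$, and Lemma~\ref{lem:spread} gives $\sigma_i\le2^{O(d)}/k$ for all $i$. Put $\tau=(\log k)/(2d)$ and $q=\Pr[\gamma^2\ge\tau]$. By \eqref{eq:gausstail}, $(q/2)^d\ge4^{-d}/\sqrt k$. Define
\[
J_0=\{j:p_j\ge\mu/(2m)\},\qquad J_i=\{j\in J_{i-1}:\ip{g_i}{b_{ij}}^2\ge\tau\}\quad(1\le i<d),
\]
and note that $p(J_0)\ge\mu/2$. Say that step $i$ \emph{succeeds} if $p(J_i)\ge(q/2)\,p(J_{i-1})$.

The set $J_{i-1}$ is determined by $g_1,\dots,g_{i-1}$. Condition on these vectors, and suppose that all earlier steps succeeded. Then $p(J_{i-1})\ge(q/2)^{i-1}\mu/2$, so by Lemma~\ref{lem:select} step $i$ fails with probability at most
\[
\frac{4\sigma_i}{(q/2)^i\mu}\le\frac{2^{O(d)}}{\sqrt k}.
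\]
The implicit constant does not depend on $C_0$, while $\sqrt k\ge e^{C_0d/4}$. We fix $C_0$ large enough that this probability is at most $1/(2d)$ for all $d\ge2$.

With probability at least $1/2\ge\delta^{1/4}$, all $d-1$ steps succeed. Then $J_{d-1}$ is nonempty, and \eqref{eq:onecolumn} gives $\norm{Q_d}_{\op}\ge\mu\tau^{d-1}/(2m)$. By Lemma~\ref{lem:yao},
\[
m>\frac{\mu\tau^{d-1}}{2\lambda_*}\ge2^{-O(d)}\,\frac k\eps\,\tau^{d-1}.
\]
In this case $k+L\le2k$ and $\Lambda(k/\delta)\le1+2(\log k)/d\le6\tau$, so \eqref{eq:goal} holds again. This proves Theorem~\ref{thm:lower}.\qed

\paragraph{AI Acknowledgement.}
The proofs and the text of this paper were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{ALPT}
R.~Adamczak, A.~E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann.
Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles.
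\emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem{Ahle}
T.~D.~Ahle, M.~Kapralov, J.~B.~T.~Knudsen, R.~Pagh, A.~Velingker, D.~P.~Woodruff and A.~Zandieh.
Oblivious sketching of high-degree polynomial kernels.
In \emph{SODA}, 2020.

\bibitem{AK}
T.~D.~Ahle and J.~B.~T.~Knudsen.
Almost optimal tensor sketch.
arXiv:1909.01821, 2019.

\bibitem{BM}
L.~Beretta and C.~Musco.
A tight analysis of Khatri-Rao oblivious subspace embeddings.
arXiv:2608.28094, 2026.

\bibitem{Bourgain}
J.~Bourgain.
Random points in isotropic convex sets.
In \emph{Convex Geometric Analysis}, MSRI Publications 34, 1999.

\bibitem{BGKL}
Z.~Bujanovi\'c, L.~Grubi\v{s}i\'c, D.~Kressner and H.~Y.~Lam.
Subspace embedding with random Khatri-Rao products and its application to eigensolvers.
arXiv:2405.11962, 2024.

\bibitem{CEMT}
C.~Cama\~no, E.~N.~Epperly, R.~A.~Meyer and J.~A.~Tropp.
Faster linear algebra algorithms with structured random matrices.
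arXiv:2508.21189, 2025.

\bibitem{EKN}
E.~N.~W.~Epperly, D.~Kressner and Y.~Nakatsukasa.
Randomized algorithms in numerical linear algebra for scientific computing.
arXiv:2610.38157, 2026.

\bibitem{GLPT}
O.~Gu\'edon, A.~E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann.
On the interval of fluctuation of the singular values of random matrices.
\emph{J. Eur. Math. Soc.} 19, 2017. arXiv:1509.02322.

\bibitem{JKW}
R.~Jin, T.~G.~Kolda and R.~Ward.
Faster Johnson-Lindenstrauss transforms via Kronecker products.
\emph{Information and Inference} 10, 2021. arXiv:1909.04801.

\bibitem{LN}
R.~Lata{\l}a and P.~Nayar.
Hadamard products and bounds on moments of random vectors.
\emph{Adv. Math.} 375, 2020.

\bibitem{MSW}
R.~A.~Meyer, W.~Swartworth and D.~P.~Woodruff.
Understanding the Kronecker matrix-vector complexity of linear algebra.
arXiv:2502.08029, 2025.

\bibitem{NN}
J.~Nelson and H.~L.~Nguyen.
Lower bounds for oblivious subspace embeddings.
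In \emph{ICALP}, 2014. arXiv:1308.3280.

\bibitem{SVB}
A.~K.~Saibaba, B.~D.~Verma and G.~Ballard.
Improved analysis of Khatri-Rao random projections and applications.
arXiv:2507.23207, 2025.

\bibitem{Tikhomirov}
K.~Tikhomirov.
Sample covariance matrices of heavy-tailed distributions.
\emph{Int. Math. Res. Not.}, 2018. arXiv:1606.03557.

\bibitem{Vershynin}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{Woodruff}
D.~P.~Woodruff.
Sketching as a tool for numerical linear algebra.
\emph{Found. Trends Theor. Comput. Sci.} 10, 2014.

\end{thebibliography}
\end{document}
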